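\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath}

\title{Infinite dimensional primitive Lie algebras in infinitely many variables and free differential algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\C{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\A{\mathcal{A}}
\def\cS{\mathcal{S}}
\def\cM{\mathcal{M}}
\def\cT{\mathcal{T}}
\def\Lie{\mathcal{L}}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We study Cartan's classification problem for Lie algebras of formal vector fields on a space of countably infinite dimension. We classify the closed transitive algebras which contain a non-zero field vanishing to third order, and whose linear isotropy is irreducible and has orbits of constant finite codimension on $n$-frames for every $n$. They correspond bijectively to simply connected Sullivan algebras of finite type. All of them are topologically simple, and they are pairwise non-isomorphic.
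\end{abstract}

\section*{Introduction}
By a theorem of E.\ Cartan \cite{Ca}, an infinite-dimensional primitive Lie algebra of formal vector fields in $m$ variables is, up to completion and outer derivations, one of the following:
\begin{itemize}
\item[$1.$] $W_m$, the algebra of all vector fields,
\item[$2.$] $S_m$, the stabilizer of a volume form,
\item[$3.$] $H_m$, the stabilizer of a symplectic form,
\item[$4.$] $K_m$, the stabilizer of a contact distribution.
\end{itemize}
The core of this theorem is the case of irreducible linear isotropy, which gives the first three series. Modern proofs can be found in \cite{GQS}, \cite{W}, \cite{G}. For supermanifolds, the simple algebras were treated by Kac \cite{K} and the primitive pairs by Cantarini and Kac \cite{CK}. All this work needs the manifold to be finite-dimensional. The differential forms appear only at the end, when one inspects the list.

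In the present paper the manifold is infinite-dimensional. We show that the differential forms can be extracted directly from the Lie algebra, and that Cartan's list is replaced by the objects of rational homotopy theory.

Let $V$ be a complex vector space of countably infinite dimension, and let $W(V)$ be the Lie algebra of formal vector fields on $V$. For a transitive subalgebra $L\subset W(V)$, let $L_j$ consist of the fields whose Taylor series start in degree at least $j+1$, and let $\g=L_0/L_1\subset gl(V)$ be the linear isotropy algebra. Some finiteness condition has to take the place of $\dim V<\infty$ (see Example \ref{sharp}). We call $\g$, and also $L$, {\em regular} if for linearly independent $v_1,\dots,v_n$ the subspace
$$\{(Av_1,\dots,Av_n)~|~A\in\g\}\subset V^n$$
has finite codimension, depending only on $n$. Geometrically, the orbits of $\g$ on $n$-frames form a foliation of finite codimension. The condition holds for $W_m$, $S_m$ and $H_m$. It does not assume that $\g$ is algebraic or that it preserves any tensor.

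By a {\em free differential algebra} we mean a differential graded algebra $\A=(\Lambda Z,d)$ which is free graded-commutative on a space $Z=\oplus_{p\geq1}Z_p$ with $\dim Z_p<\infty$. Equivalently, $\A$ is the cochain algebra of an $L_\infty$-algebra of finite type. We call $\A$ {\em simply connected} if $Z_1=0$. A homomorphism $\Phi$ from $\A$ to the de Rham algebra $\Omega(V)$ is called {\em nondegenerate} if the contraction map
$$\oplus_p\,\Lambda^{p-1}V\otimes Z_p\longrightarrow V^*,\qquad v\otimes z\longmapsto\Phi(z)(0)(\cdot,v)$$
is injective. Let $L(\A)$ be the algebra of all vector fields that preserve every form in $\Phi(\A)$. Our main result is the following.

\begin{theorem}\label{main}
$(a)$ Every free differential algebra $\A$ has a nondegenerate homomorphism to $\Omega(V)$, unique up to a change of variables. The Lie algebra $L(\A)$ is closed, transitive and regular, $L(\A)_2\neq0$, and its algebra of invariant forms is isomorphic to $\A$. Its linear isotropy is irreducible if and only if $\A$ is simply connected.

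$(b)$ Let $L\subset W(V)$ be a closed transitive regular subalgebra with irreducible linear isotropy and $L_2\neq0$. Then, up to a change of variables, $L=L(\A)$ for a simply connected free differential algebra $\A$, unique up to isomorphism.

$(c)$ If $\A$ is simply connected, then $L(\A)$ has no non-trivial closed ideals, and $L(\A)_0$ is its only maximal open subalgebra. Two such algebras $L(\A)$, $L(\A')$ are isomorphic as topological Lie algebras if and only if $\A\cong\A'$.
\end{theorem}

Theorem \ref{general} gives a version of $(b)$ without irreducibility, in which all free differential algebras occur.

Taking for $\A$ the minimal model \cite{Su} of a simply connected space of finite type, we see that every such complex homotopy type is encoded in a simple Lie algebra of vector fields. The point gives $W(V)$, and $\C P^\infty$ gives the Hamiltonian algebra. The sphere $S^3$ gives the stabilizer of a closed $3$-form, and $S^4$ gives that of two forms with $d\omega_4=0$, $d\omega_7=\omega_4^2$. On a space of finite dimension $m$, nondegeneracy would force $\sum_p\binom{m}{p-1}\dim Z_p\leq m$. For forms of degrees $2\leq p\leq m$ this allows no form, one $2$-form, or one $m$-form. These are precisely the series $W_m$, $H_m$ and $S_m$.

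The theorem does not classify all primitive pairs of infinite codimension. In particular, the conformally symplectic and the contact algebras are not regular. Conformal extensions are described in Proposition \ref{normalizer}; contact structures and superalgebras are not treated.

Let us indicate the closest earlier work. Spaces of countable dimension with generic multilinear forms were constructed by Harman and Snowden \cite{HS}. Lemma \ref{fraisse} is the alternating case of their theorem, with infinitely many forms allowed, and regularity is an infinitesimal relative of their notion of a linear-oligomorphic group. The invariant theory of their groups is studied in \cite{DS}; compare Proposition \ref{fft}. Nondegeneracy, and its use in solving the equation $d\iota_X\omega=e$, come from Gromov's theory of maps inducing a given form (\cite[\S 3.4]{Gr}, see also \cite{Le}). The integral equation in Proposition \ref{darboux} is of the kind used in \cite{SS}, and the use of operators of rank one goes back to \cite{GQS}. The main new point is the converse statement $(b)$, where the forms have to be found.

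The paper is organized as follows. Section 1 contains the definitions. In Section 2 we construct the algebras $L(\A)$. In Section 3 we show that a regular algebra with a non-trivial prolongation has many jets of rank one. In Section 4 we recover the invariant forms from vector bundles on Grassmannians. In Section 5 we complete the classification and describe the maximal open subalgebras.

The ground field is $\C$. The letters $E,F,H$ always denote finite-dimensional subspaces of $V$, and {\em cofinite} means of finite codimension. We write $V^*$ for the full dual space and $\Lambda^pV^*$ for the space of all alternating $p$-linear forms.

\section{General results on transitive and regular Lie algebras}
Let $W_j=\Hom(S^{j+1}V,V)$ and $W(V)=\prod_{j\geq-1}W_j$. We view $X\in W_j$ both as a symmetric multilinear map and as a homogeneous polynomial vector field. The restriction $X|_F$ of $X\in W(V)$ is a formal power series on $F$ with values in $V$. A fundamental system of neighborhoods of $0$ is given by the conditions that $X|_F$ vanish to order $r$, for all $F$ and $r$. A {\em change of variables} is a series in $\prod_{j\geq0}W_j$ with bijective linear part.

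Similarly, $\Omega^p(V)=\prod_{j\geq0}\Hom(S^jV,\Lambda^pV^*)$. A form has {\em order} $\geq j$ if its Taylor coefficients of degree less than $j$ vanish. Brackets, pull-backs and the operators $d$, $\iota_X$, $\Lie_X=d\iota_X+\iota_Xd$ are given by the usual formulas, in which every Taylor coefficient is a finite sum. The pull-back $(\Lie_X\alpha)|_F$ depends only on $\alpha$ and $X|_F$. Hence the stabilizer of a family of forms is closed.

A subalgebra $L\subset W(V)$ is {\em transitive} if it projects onto $W_{-1}=V$. We put $L_j=L\cap\prod_{i\geq j}W_i$, $\g_j=L_j/L_{j+1}\subset W_j$ and $\g=\g_0$. If $X\in\g_j$ and $v\in V$, then $X(v,\cdot,\dots,\cdot)\in\g_{j-1}$.

The realization theorem \cite{GS}, \cite{Bl} holds in this setting. Indeed, if $L_0$ is a subalgebra of countably infinite codimension in a Lie algebra $L$, containing no non-zero ideals of $L$, then $L$ acts faithfully by coderivations on the coalgebra $U(L)/U(L)L_0\cong S(V)$, and $W(V)$ is the algebra of all coderivations of $S(V)$. So such pairs $(L,L_0)$, up to isomorphism, are the same as transitive subalgebras of $W(V)$, up to a change of variables.

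\begin{lemma}\label{evaluation}
If $L$ is transitive, then evaluation at $0$ is an isomorphism of graded algebras $\Omega(V)^L\rightarrow\oplus_p(\Lambda^pV^*)^{\g}$.
\end{lemma}
{\bf Proof.} Send $\alpha\in\Omega^p(V)$ to the map $u\mapsto(u\alpha)(0)$ in $\Hom_{U(L_0)}(U(L),\Lambda^pV^*)$. By the Poincar\'e--Birkhoff--Witt theorem the latter space is $\Hom(S(V),\Lambda^pV^*)$. Our map is triangular with invertible diagonal with respect to the order, hence bijective. Invariant forms correspond to the maps that vanish on $U(L)L$, and these correspond to $\g$-invariant values at $1$. \hfill$\Box$

\medskip
For a subalgebra $\g\subset gl(V)$ we put
$$\g_H=\{A\in\g~|~AH=0\},\qquad M_H=\{\eta\in V^*~|~\eta\circ\g_H=0\}.$$
Let $R_F\subset F\otimes V^*=\Hom(F,V)^*$ be the annihilator of $\g|_F$. Thus $\g$ is regular if and only if $\dim R_F$ is finite and depends only on $\dim F$. The union $R$ of all $R_F$ is a $\g$-submodule of $V\otimes V^*$.

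We shall often use the following notation:
\begin{equation}\label{flag}
F=H\oplus\C u,\qquad \zeta\in F^*,\quad\zeta(H)=0,\quad\zeta(u)=1.
\end{equation}
Dualizing $0\rightarrow\g_Hu\rightarrow\g|_F\rightarrow\g|_H\rightarrow0$, we obtain the exact sequence
\begin{equation}\label{seq}
0\longrightarrow R_H\longrightarrow R_F\longrightarrow(\g_Hu)^\perp\longrightarrow0,
\end{equation}
in which $\rho\in R_F$ is sent to its contraction $\rho(\zeta)$ with $\zeta$.

\begin{lemma}\label{finite}
Let $\g$ be regular.

$(a)$ A finite-dimensional $\g_H$-stable subspace of $V$ lies in $H$.

$(b)$ The space $\widehat M_H=\{\eta\in V^*~|~\dim(\eta\circ\g_H)<\infty\}$ is a finite-dimensional $\g_H$-module. If $V$ is irreducible, then $\widehat M_0=0$.
\end{lemma}
{\bf Proof.} By (\ref{seq}), the codimension $c$ of $\g_Hu$ is finite and is the same for all $u\notin H$. This gives $(a)$. The identity $\eta AB=\eta BA+\eta[A,B]$ shows that $\widehat M_H$ is a $\g_H$-module. Given a finite-dimensional subspace $Y\subset\widehat M_H$, choose $u\notin H$ killed by $Y\circ\g_H$. Then $Y\subset(\g_Hu)^\perp$, so $\dim Y\leq c$. Finally, $\widehat M_0^\perp$ is a non-zero submodule of $V$. \hfill$\Box$

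\begin{example}\label{sharp}\em
Let $L$ be the algebra of polynomial vector fields in the plane, and let $L_0$ consist of those tangent to a given line. Then $V=\C[x]$, the algebra $\g$ consists of all differential operators of order at most $1$, and $L_2\neq0$. The module $V$ is irreducible and has no invariant forms of positive degree, but $\g$ is not dense in $gl(V)$. So Theorem \ref{main}$(b)$ fails without regularity. Here the orbit of the frame $(1,x,x^2)$ has infinite codimension.
\end{example}

\section{Nondegenerate systems of forms and the Lie algebras $\boldsymbol{L(\A)}$}
\begin{definition}
Let $Z=\oplus_{p\geq1}Z_p$ with $\dim Z_p<\infty$. A {\em system} is a family of linear maps $Z_p\rightarrow\Lambda^pV^*$, $z\mapsto\omega_z$. It is {\em nondegenerate} if the map $\omega^\flat:\oplus_p\Lambda^{p-1}V\otimes Z_p\rightarrow V^*$, $v\otimes z\mapsto\omega_z(\cdot,v)$, is injective. We put $M_H(\omega)=\omega^\flat(\oplus_p\Lambda^{p-1}H\otimes Z_p)$.
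\end{definition}
By duality, $\omega$ is nondegenerate if and only if for every $F$ the map
\begin{equation}\label{onto}
V\longrightarrow D(F):=\oplus_p\Hom(Z_p,\Lambda^{p-1}F^*),\qquad w\longmapsto(z\mapsto\iota_w\omega_z|_F),
\end{equation}
is onto. The space $D(F)$ is finite-dimensional. A system on $F$ has a {\em standard extension} to $F\oplus D(F)$: the forms are tautological on $D(F)\otimes\Lambda^{p-1}F$, and vanish when two arguments lie in $D(F)$.

\begin{lemma}\label{fraisse}
For every $Z$ there is a nondegenerate system on $V$, unique up to a linear automorphism. If $U\subset U'$ are finite-dimensional spaces with a system on $U'$, then every embedding of $U$ in $V$ preserving the forms extends to such an embedding of $U'$.
\end{lemma}
{\bf Proof.} For existence take the union of a sequence $F_{n+1}=F_n\oplus D(F_n)\oplus\C$, with the standard extensions, extended by zero on $\C$. For the last claim we may assume that $U'=U\oplus\C u$. The admissible images of $u$ are the points outside the image of $U$ in one fiber of (\ref{onto}), and such points exist. Uniqueness follows by extending embeddings back and forth. \hfill$\Box$

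\medskip
Fix a nondegenerate system $\omega$. For $j\geq0$, let $P_j(F)$ be the space of homogeneous polynomial maps $X:F\rightarrow V$ of degree $j+1$ such that all the differential forms $\iota_X\omega_z|_F$ are closed.

\begin{lemma}\label{rankone}
In the notation (\ref{flag}), $\zeta^{j+1}w\in P_j(F)$ if and only if $w\in M_H(\omega)^\perp$. As $\zeta$ varies, these elements span $P_j(F)$.
\end{lemma}
{\bf Proof.} The form $\zeta^{j+1}\iota_w\omega_z|_F$ is closed if and only if $d\zeta\wedge\iota_w\omega_z|_F=0$, that is, $\iota_w\omega_z|_H=0$. A closed form with coefficients of degree $j+1$ is exact (or zero, if it is a function). Hence it is a sum of forms $\zeta^{j+1}d\zeta\wedge\beta$ with constant $\beta$. By (\ref{onto}), our elements therefore span $P_j(F)$ modulo the maps with values in $M_F(\omega)^\perp$. These maps are also sums of our elements. \hfill$\Box$

\begin{lemma}\label{extension}
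Let $e_z$ $(z\in Z_p)$ be closed $p$-forms on $V$, linear in $z$, with homogeneous coefficients of degree $j\geq0$. Every homogeneous map $X:F\rightarrow V$ of degree $j+1$ such that $d(\iota_X\omega_z|_F)=e_z|_F$ for all $z$ extends to a field $X\in W_j$ such that $d\iota_X\omega_z=e_z$ for all $z$. In particular such a field always exists.
\end{lemma}
{\bf Proof.} It suffices to extend $X$ to $F'=F\oplus\C v$. Let $t$ be the new coordinate, and first extend $X$ independently of $t$. The forms $\beta_z=e_z-d\iota_X\omega_z$ on $F'$ are closed and pull back to zero on $F$. Hence $\beta_z=d(t\alpha_z)$, where $t\alpha_z=\int_0^t\iota_{\partial/\partial t}\beta_z\,dt$. By (\ref{onto}) there is $Y:F'\rightarrow V$ of degree $j$ with $\iota_Y\omega_z|_{F'}=\alpha_z$ for all $z$. The map $X+tY$ is the required extension. \hfill$\Box$

\begin{corollary}\label{gomega}
The stabilizer $\g$ of $\omega$ in $gl(V)$ satisfies $\g|_F=P_0(F)$. It is regular, with $\dim R_F=\sum_p\binom{\dim F}{p}\dim Z_p$. Moreover, $(\g_Hu)^\perp=M_H=M_H(\omega)$ for all $u\notin H$.
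\end{corollary}
{\bf Proof.} The first claim is Lemma \ref{extension}. The space $P_0(F)$ is the kernel of a map from $\Hom(F,V)$ to $\oplus_p\Hom(Z_p,\Lambda^pF^*)$, which is onto by (\ref{onto}). Finally, $(\g_Hu)^\perp=M_H(\omega)$ by Lemma \ref{rankone}, and $M_H(\omega)\subset M_H\subset(\g_Hu)^\perp$. \hfill$\Box$

\medskip
Now let $\A=(\Lambda Z,d)$ be a free differential algebra. A homomorphism $\Phi:\A\rightarrow\Omega(V)$ is nondegenerate when the system $\omega_z=\Phi(z)(0)$ is. This does not depend on the choice of $Z$, since a change of generators composes $\omega^\flat$ with a triangular automorphism of its source.

\begin{proposition}\label{darboux}
$(a)$ A nondegenerate $\Phi$ exists and is unique up to a change of variables.

$(b)$ Let $\partial$ be a derivation of $\A$ of degree $0$ commuting with $d$. Suppose that $X\in W(V)$ and that $\Lie_X\Phi(z)-\Phi(\partial z)$ has order $\geq j$ for all $z$, where $j\geq0$. Then $\Lie_{X'}\Phi=\Phi\partial$ for some $X'\in X+\prod_{i\geq j}W_i$.

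$(c)$ The algebra $L(\A)$ is transitive, and $\g_j=\{X\in W_j~|~d\iota_X\omega_z=0\mbox{ for all }z\}$. In particular, $\g_j|_F=P_j(F)$ for all $F$ and $j\geq0$.
\end{proposition}
{\bf Proof.} $(a)$ Take $\omega$ from Lemma \ref{fraisse}. Let $h$ be the radial homotopy operator of the Poincar\'e lemma; it raises the order by one. Hence the equations $\Phi(z)=\omega_z+h\Phi(dz)$ determine, order by order, a homomorphism of graded algebras. The map $e=d\Phi-\Phi d$ is a derivation along $\Phi$, and $dh+hd=1$ gives $e(z)=-h\,e(dz)$. So if all $e(z)$ have order $\geq j$, they have order $\geq j+1$. Thus $e=0$.

Let $\Psi$ be another nondegenerate homomorphism. By Lemma \ref{fraisse} we may assume that all $\Phi(z)-\Psi(z)$ have order $\geq j$, where $j\geq1$. Their differentials $\Phi(dz)-\Psi(dz)$ also have order $\geq j$, so their terms $e_z$ of degree $j$ are closed. Choose $Y\in W_j$ with $d\iota_Y\omega_z=e_z$. After the change of variables $\mathrm{id}-Y$ in $\Phi$, the differences have order $\geq j+1$. The composition of these changes converges.

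$(b)$ The map $\Lie_X\Phi-\Phi\partial$ is a derivation along $\Phi$ which commutes with $d$. As before, the terms $e_z$ of degree $j$ of its values on $Z$ are closed. Subtract from $X$ a field $Y\in W_j$ with $d\iota_Y\omega_z=e_z$, and repeat.

$(c)$ The leading term of a field in $L(\A)$ preserves $\omega$. Conversely, if $X\in W_i$ preserves $\omega$, where $i\geq-1$, apply $(b)$ with $\partial=0$ and $j=i+1$. The last claim is Lemma \ref{extension}. \hfill$\Box$

\begin{lemma}\label{dense}
Let $J$ be a subspace of $L(\A)$ which projects onto $V$, and let $Gr\,J$ be its associated graded space. If $(Gr_jJ)|_F=P_j(F)$ for all $F$ and all $j\geq0$, then $J$ is dense in $L(\A)$.
\end{lemma}
{\bf Proof.} Fix $F$ and $X\in L(\A)$. Modulo $J$ we may assume that $X(0)=0$. Suppose that $X|_F$ starts with a term $T$ of degree $j+1$. The term of degree $j$ in the equation $(\Lie_X\Phi(z))|_F=0$ says that $T\in P_j(F)$. So $T$ can be removed by subtracting an element of $J$. \hfill$\Box$

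\section{Prolongations of regular linear Lie algebras}
In this section $L$ is transitive and regular. We call $\g_j$ {\em thick} if $\g_j|_F$ is cofinite in $\Hom(S^{j+1}F,V)$ for every $F$. Note that the action of $A\in\g_F$ on $X\in\g_j$ restricts on $F$ to $A\circ X$, up to sign.

\begin{proposition}\label{thick}
If $V$ is an irreducible $\g$-module and $\g_2\neq0$, then $\g_1$ is thick.
\end{proposition}
{\bf Proof.} Consider the $\g$-submodule $K=\{\sigma\in S^2V~|~\dim\g_1(\sigma)<\infty\}$. If $\sigma\in S^2F$, then $\g_1(\sigma)$ is $\g_F$-stable. By Lemma \ref{finite}$(a)$,
\begin{equation}\label{inF}
\g_1(\sigma)\subset F\quad\mbox{for}~\sigma\in K\cap S^2F.
\end{equation}

Suppose first that $K=0$. Then the quadratic forms $\eta\circ X|_F$, with $\eta\in F^\perp$ and $X\in\g_1$, span $S^2F^*$. Write $X|_F=X_0+\sum_af_ay_a$, where $X_0$ has values in $F$, the vectors $y_a$ are independent modulo $F$, and $f_a\in S^2F^*$. Then $\sum_af_aAy_a\in\g_1|_F$ for all $A\in\g_F$. By regularity the tuples $(Ay_a)$ fill a cofinite subspace. Hence $f_aw\in\g_1|_F$ for all $w$ in a cofinite subspace of $V$. As $X$ varies the forms $f_a$ span $S^2F^*$, so $\g_1$ is thick.

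Now suppose that $K\neq0$. We shall prove that $\g_2=0$. Put $V(y)=\{y'~|~yy'\in K\}$. Take $0\neq\sigma\in K\cap S^2F$, and choose a decomposition (\ref{flag}) such that $y=\partial\sigma/\partial u\neq0$. For $A\in\g_H$ we have $A\sigma=y\cdot Au$, so $V(y)$ is cofinite. The identity $(Ay)y'=A(yy')-y(Ay')$ shows that the vectors $y$ with cofinite $V(y)$ form a submodule. Therefore $V(y)$ is cofinite for all $y$.

Let $X\in\g_1$. By (\ref{inF}), the map $X(y,\cdot)$ sends each $y'\in V(y)$ into $\C y+\C y'$. So on $V(y)$ it is multiplication by a scalar $\chi(y)$, modulo $\C y$. Since $X(y,\cdot)-\chi(y)$ has finite rank, $\chi$ is linear. By symmetry,
\begin{equation}\label{proj}
X(y,y')=\chi(y)y'+\chi(y')y\quad\mbox{if}~yy'\in K
\end{equation}
(first for independent $y,y'$, then in general by linearity in $y'$).

Let $Q$ be the space of symmetric bilinear forms $b$ with $b(y,V(y))=0$ for all $y$. We claim that $Q$ contains no non-zero form of finite rank. For such a form there are independent $y,y'$ with $b(y,\cdot)=b(y',\cdot)=\eta\neq0$. The covector $\eta$ lies in the finite-dimensional $\g_{\C y}$-module $V(y)^\perp$, and likewise for $y'$. By regularity $\g_{\C y}+\g_{\C y'}$ is cofinite in $\g$. Thus $\eta\in\widehat M_0=0$, a contradiction.

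Let $T\in\g_2$, and let $\beta(a,y)$ be the scalar for which $T(a,y,\cdot)-\beta(a,y)$ has finite rank. Then $\beta$ is symmetric and bilinear. Fix $0\neq\eta\in V^*$. By (\ref{proj}),
$$\eta(T(a,y,y'))=\beta(a,y)\eta(y')+\beta(a,y')\eta(y)+b_a(y,y'),$$
where $b_a\in Q$ is linear in $a$. The symmetry in $a$ and $y$ gives
$$\eta(y)\beta(a,\cdot)+b_a(y,\cdot)=\eta(a)\beta(y,\cdot)+b_y(a,\cdot).$$
If $\eta(y)=0$, then $b_y(a,\cdot)\in V(y)^\perp+\C\beta(y,\cdot)$ for all $a$. So $b_y$ has finite rank and vanishes. Thus $b_a=\eta(a)b^\eta$ with $b^\eta\in Q$, and the same identity gives $b^\eta-\beta\in\C\eta^2$. The forms $b^\eta$ differ by forms of finite rank, so they all coincide. Taking two independent $\eta$, we find that they equal $\beta$. Hence $\beta\in Q$ and
$$T(a,y,y')=\beta(a,y)y'+\beta(a,y')y+\beta(y,y')a.$$

If $T\neq0$, then $\beta$ has infinite rank, and we can choose $y$ and $y'\in V(y)$ outside its kernel. For each $a$ with $\beta(a,a)=0$ the operator $A=\beta(a,\cdot)a=\frac12T(a,a,\cdot)$ lies in $\g$. Therefore $A(yy')=a\,(\beta(a,y)y'+\beta(a,y')y)\in K$. Since $\beta\in Q$, this gives $\beta(a,y)\beta(a,y')=0$. But a quadric of rank at least $3$ is not contained in a union of two hyperplanes. So $T=0$. \hfill$\Box$

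\begin{proposition}\label{star}
Suppose that $\g_1$ is thick. Then
\begin{equation}\label{parallel}
(\g_Hu)^\perp=M_H\quad\mbox{for all $H$ and all $u\notin H$.}
\end{equation}
Moreover, in the notation (\ref{flag}), $\zeta^{j+1}w\in\g_j|_F$ for all $w\in M_H^\perp$ and $j\geq0$.
\end{proposition}
{\bf Proof.} First we show that all $\g_j$ are thick. Let $\g_j$ be thick and let $0\neq\zeta\in F^*$. Take $X\in\g_j$ with $X|_F=\zeta^{j+1}w$, $w\notin F$. On $F'=F\oplus\C w$ extend $\zeta$ by $\zeta(w)=0$, and let $t$ be the new coordinate. For all $w'$ in a cofinite subspace there is $Y\in\g_1$ with $Y|_{F'}=\zeta tw'$. Then $[X,Y]|_F=\pm\zeta^{j+2}w'$. The powers $\zeta^{j+2}$ span $S^{j+2}F^*$, so $\g_{j+1}$ is thick.

Now fix (\ref{flag}) and put $N_j=\{w~|~\zeta^{j+1}w\in\g_j|_F\}$. Let $\eta\in N_j^\perp$. As in (\ref{seq}), there is a relation
$$\eta(X(u^{j+1}))+\sum_a\eta_a(X(\sigma_a))=0\quad\mbox{for all}~X\in\g_j,$$
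where the $\sigma_a$ form a basis of $H\cdot S^jF$. The annihilator of $\g_j|_F$ is a finite-dimensional $\g_F$-module, so $\eta,\eta_a\in\widehat M_F$. Let $Y\in\g_{j+1}$ satisfy $Y|_F=\zeta^{j+2}w$. Applying the relation to $Y(y,\cdot,\dots,\cdot)$ for all $y\in V$, we get
$$\eta\circ Y(u^{j+1},\cdot)=-\sum_a\eta_a\circ Y(\sigma_a,\cdot).$$
Here $Y(\sigma_a,\cdot)\in\g_F$, so the right-hand side stays in a finite-dimensional space as $Y$ varies. The operator $Y(u^{j+1},\cdot)$ lies in $\g_H$ and sends $u$ to $w$, which ranges over the cofinite subspace $N_{j+1}$. Together with $\g_F$, these operators span a cofinite subspace of $\g_H$. Hence $\eta\in\widehat M_H$, and we have proved that $N_j\supset\widehat M_H^\perp$.

For $j=0$ this says that $\g_Hu\supset\widehat M_H^\perp$ for all $u\notin H$. If $u$ is taken in the $\g_H$-submodule $\widehat M_H^\perp$, equality holds. By regularity the codimension of $\g_Hu$ does not depend on $u$, so equality holds for all $u\notin H$. It follows that $\widehat M_H\circ\g_H=0$, that is, $\widehat M_H=M_H$. \hfill$\Box$

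\section{Invariant forms of regular linear Lie algebras}
We begin with a vanishing result, which will allow us to correct a tensor that is invariant only modulo lower terms.

\begin{lemma}\label{cocycle}
Let $1\leq j\leq q$. Suppose that $\g$ is regular, preserves a nondegenerate system $\omega$, and satisfies $\g|_H=P_0(H)$ whenever $\dim H=q$. Let $c:\g\rightarrow\Lambda^jV^*$ be a $1$-cocycle such that $c(A)|_H=0$ whenever $\dim H=q$ and $A\in\g_H$. Then $c$ is a coboundary.
\end{lemma}
{\bf Proof.} Let $O=\oplus_p\Hom(Z_p,\Lambda^p(\C^q)^*)$, and let $\tau:V^q\rightarrow O$ send a tuple to the pull-back of $\omega$. If $v$ is a frame, then $\ker d\tau_v=\g v$ by hypothesis. Put $c_A(v)=c(A)(v_1,\dots,v_j)$. The formula $\lambda_v(Av)=c_A(v)$ defines a linear form on $\ker d\tau_v$. We shall show that $\lambda$ is algebraic, closed and exact along the fibers of $\tau$.

Fix $E$ with $\dim E\geq q$. For $v\in E^q$ the function $A\mapsto c_A(v)$ factors through $\g|_E$. This defines a polynomial map $\gamma:E^q\rightarrow(E\otimes Y)/R_E$, where $Y\subset V^*$ is a sufficiently large finite-dimensional subspace. If $v$ is a frame with span $H$, then $\gamma(v)$ kills $\g_H$. Hence it lies in the image of the map $Y^q\rightarrow(E\otimes Y)/R_E$, $(\eta_i)\mapsto\sum v_i\otimes\eta_i$. This map has kernel $R_H$, so its rank is constant. Therefore, near every frame in $E^q$, there is a morphism $v\mapsto\tilde\lambda_v\in Y^q$ such that $\tilde\lambda_v(Av)=c_A(v)$ for all $A\in\g$.

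Differentiating this identity at a frame $v$ with $Av,Bv\in E^q$, we find
$$d\tilde\lambda_v(Av,Bv)=(dc_B)_v(Av)-(dc_A)_v(Bv)+c_{[A,B]}(v).$$
The right-hand side vanishes by the cocycle identity.

Now take $F$ with $\dim F>q$. By Lemma \ref{fraisse}, embed the standard extension $E=F\oplus D(F)$ in $V$ over $F$. Let $\Sigma\subset F^q$ be the variety of frames and let $U=\Sigma\times D(F)^q\subset E^q$. For fixed $f\in\Sigma$, the map $x\mapsto\tau(f+x)$ from $D(F)^q$ to $O$ is affine and onto. Thus $U\rightarrow\Sigma\times O$ is a Zariski locally trivial bundle of affine spaces, and the algebraic de Rham cohomology of $U$ relative to $O$ is $H^*_{dR}(\Sigma)\otimes\C[O]$. The complement of $\Sigma$ in $F^q$ has codimension at least $2$. So $\Sigma$ is simply connected, and $H^1_{dR}(\Sigma)=0$ by the comparison theorem \cite{Gro}. It follows that $\lambda$ is the relative differential of a regular function $\theta_E$ on $U$, unique up to a polynomial in $\tau$. By the same codimension estimate, $\theta_E$ is a polynomial on $E^q$.

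The torus $(\C^\times)^q$ acts on the whole construction, and $\lambda$ has weight $(1,\dots,1,0,\dots,0)$, with $j$ ones. Passing to the component of this weight, we may assume that $\theta_E$ is a $j$-linear form on $E$.

Exhaust $V$ by spaces $E_n=F_n\oplus D(F_n)$ with $E_n\subset F_{n+1}$. After adding polynomials in $\tau$ of the same weight, the forms $\theta_{E_n}$ extend one another. They define a $j$-linear form $\theta$ on $V$ with $c(A)=-A\cdot\theta$. It remains to replace $\theta$ by its alternation. \hfill$\Box$

\begin{theorem}\label{linear}
Let $\g\subset gl(V)$ be a regular Lie algebra satisfying (\ref{parallel}). Then $\g$ preserves a nondegenerate system $\omega$ such that $M_H=M_H(\omega)$ for all $H$.
\end{theorem}
{\bf Proof.} We construct the spaces $Z_p$ inductively, starting with $Z_1=M_0$. Let $q\geq1$. Suppose that we have an invariant nondegenerate system $\omega'$ of forms of degree at most $q$, such that $M_H=M'_H:=M_H(\omega')$ for $\dim H<q$. Let $R'_F\subset R_F$ be the spaces attached to the stabilizer of $\omega'$. By (\ref{seq}) and Corollary \ref{gomega}, $R_H=R'_H$ for $\dim H\leq q$. For the same reason, if $\dim F=q+1$, then contraction with $\zeta$ is an isomorphism
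\begin{equation}\label{lines}
R_F/R'_F\longrightarrow M_H/M'_H,\qquad H=\ker\zeta\subset F.
\end{equation}

{\em Step 1: a vector bundle.} Fix $E$ with $\dim E>q$. Let $G$ be the Grassmannian of $q$-dimensional subspaces of $E$, with tautological bundle $\cT$. The spaces $M_H\subset M_E$ form an algebraic vector bundle $\cM$ on $G$. Indeed, $R_E\subset E\otimes M_E$, and for any $u\in E\setminus H$ the sequence (\ref{seq}) gives
$$M_H=\{\eta\in M_E~|~u\otimes\eta\in R_E+H\otimes M_E\}.$$
The dimension of $M_H$ is constant, and so is that of $R_E+H\otimes M_E$, because the two summands meet in $R_H$.

The spaces $M'_H$ form a subbundle $\cM'\cong\oplus_{p\leq q}\Lambda^{p-1}\cT\otimes Z_p$. On the projective space of hyperplanes of a $(q+1)$-dimensional $F\subset E$, the lines $\C\zeta$ form a bundle isomorphic to $\Lambda^q\cT$. By (\ref{lines}), the bundle $(\cM/\cM')\otimes\Lambda^q\cT^*$ is trivial on each such projective space, hence on every line of $G$. A vector bundle on a Grassmannian which is trivial on every line is trivial \cite[Proposition 1.2]{AW}. We thus have an exact sequence
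$$0\longrightarrow\oplus_{p\leq q}\Lambda^{q+1-p}\cT^*\otimes Z_p\longrightarrow\cM\otimes\Lambda^q\cT^*\longrightarrow\mathcal{O}_G\otimes Z_{q+1}\longrightarrow0,$$
which defines the finite-dimensional space $Z_{q+1}$.

By Bott's theorem \cite{Bo}, $H^0(G,\Lambda^j\cT^*)=\Lambda^jE^*$ and $H^1(G,\Lambda^j\cT^*)=0$ for $0\leq j\leq q$. In particular, the space of sections of the middle term is
$$\cS(E)=\{s\in\Hom(\Lambda^qE,V^*)~|~s(\Lambda^qH)\subset M_H~\mbox{for all}~H\in G\},$$
and the sequence of sections is exact. Restriction from a larger $E$ to a smaller one is onto on the first term and bijective on the last. Passing to the limit, we obtain an exact sequence
\begin{equation}\label{S}
0\longrightarrow\oplus_{p\leq q}\Lambda^{q+1-p}V^*\otimes Z_p\longrightarrow\cS\longrightarrow Z_{q+1}\longrightarrow0,
\end{equation}
where $\cS=\cS(V)$. Here $\theta\otimes z$ is sent to the map $s$ with $s(v)(y)=(\iota_y\omega'_z\wedge\theta)(v)$. For each $H$ of dimension $q$, evaluation on a generator of $\Lambda^qH$ identifies $Z_{q+1}$ with $M_H/M'_H$.

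{\em Step 2: an invariant splitting.} For $s\in\Hom(\Lambda^qV,V^*)$ put
$$\delta s(v_0,\dots,v_q)=\sum_i(-1)^iv_i\otimes s(v_0,\dots,\widehat{v_i},\dots,v_q).$$
If $v_0,\dots,v_q$ is a basis of $F$, this formula identifies $\cS(F)$ with the space of all $\rho\in F\otimes V^*$ such that $\rho(\zeta)\in M_{\ker\zeta}$ for every $\zeta\neq0$. This space contains $R_F$. By Step 1, (\ref{lines}) and Corollary \ref{gomega}, both have dimension $\sum_{p\leq q+1}\binom{q+1}{p}\dim Z_p$. So they are equal.

This has two consequences. First, $s\in\cS$ if and only if $\delta s$ takes values in $R$. Hence $\cS$ is a $\g$-module, and (\ref{S}) is a sequence of $\g$-modules. Second, a functional on $\Hom(F,V)$ which kills $\g_H$ for all hyperplanes $H\subset F$ kills $\g$. Hence $\g$ is the sum of these $\g_H$.

If $s\in\cS$, $\dim H=q$ and $A\in\g_H$, then $(A\cdot s)(\Lambda^qH)=0$ by the definition of $M_H$. So each such $\g_H$, and therefore $\g$, acts trivially on $Z_{q+1}$. The map $A\mapsto A\cdot s$ is then a cocycle with values in the first term of (\ref{S}), and its components satisfy the hypotheses of Lemma \ref{cocycle}. Consequently, every $z\in Z_{q+1}$ has an invariant lift $s_z\in\cS$. We choose it linear in $z$.

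{\em Step 3: nondegeneracy.} We claim that the homomorphism of $\g$-modules
\begin{equation}\label{inj}
(\oplus_{p\leq q}\Lambda^{p-1}V\otimes Z_p)\oplus(\Lambda^qV\otimes Z_{q+1})\longrightarrow V^*,
\end{equation}
given by $\omega'^{\,\flat}$ and by $v\otimes z\mapsto s_z(v)$, is injective. A non-zero element $x$ of the kernel has a non-zero last component. Write $x$ in terms of independent vectors $e_1,\dots,e_n$, so that $e_1\wedge\dots\wedge e_q\otimes z$ occurs with $z\neq0$. For $i=1,\dots,q$, choose successively $A_i\in\g$ which kills $y_1,\dots,y_{i-1}$ and all $e_k$ with $k\neq i$, and such that $y_i=A_ie_i$ is independent of $e_1,\dots,e_n,y_1,\dots,y_{i-1}$. This is possible by regularity. Then $A_q\cdots A_1x=y_1\wedge\dots\wedge y_q\otimes z$. So $s_z(y_1,\dots,y_q)=0$, contrary to the last sentence of Step 1.

{\em Step 4: alternation.} Let $s=s_z$, and let $M'$ be the image of $\omega'^{\,\flat}$. Take independent vectors $y,v_1,\dots,v_q$, and let $H$ be the span of the $v_i$. The invariance of $s$ says that
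$$y\otimes s(v_1,\dots,v_q)+\sum_iv_i\otimes s(v_1,\dots,v_{i-1},\cdot\,,v_{i+1},\dots,v_q)(y)\in R.$$
Subtracting $\delta s(y,v_1,\dots,v_q)\in R$, we obtain an element of $R_H=R'_H\subset H\otimes M'$. Therefore
$$s(v_1,\dots,\cdot\,,\dots,v_q)(y)\equiv-s(v_1,\dots,y,\dots,v_q)\pmod{M'},$$
where the dot and $y$ occupy the $i$-th place. By multilinearity this holds for all arguments. Let $\omega_z$ be the alternation of the invariant tensor $s(v)(y)$:
$$(q+1)\,\omega_z(y,v_1,\dots,v_q)=s(v_1,\dots,v_q)(y)-\sum_is(v_1,\dots,y,\dots,v_q)(v_i).$$
The congruence shows that $\omega_z(\cdot,v)\equiv s_z(v)$ modulo $M'$. Since (\ref{inj}) is injective, adding the forms $\omega_z$ to $\omega'$ gives an invariant nondegenerate system $\omega$. For $\dim H=q$ we have $M_H(\omega)\subset M_H$, and both spaces have dimension $\dim M'_H+\dim Z_{q+1}$. This completes the induction. \hfill$\Box$

\begin{proposition}\label{fft}
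Let $\g$ be regular and satisfy (\ref{parallel}). Let $\omega$ be any invariant nondegenerate system with $M_H=M_H(\omega)$ for all $H$. Then $\omega$ induces an isomorphism $\Lambda Z\rightarrow\oplus_p(\Lambda^pV^*)^{\g}$.
\end{proposition}
{\bf Proof.} Let $\omega_i$, of degree $p_i$, be the forms attached to a homogeneous basis $z_i$ of $Z$. An invariant form $\theta$ of degree $q+1$ defines the element $v\mapsto\theta(\cdot,v)$ of $\cS$. Step 1 above applies to the forms $\omega_i$ of degree at most $q$, and those of degree $q+1$ give a basis of the last term of (\ref{S}). Hence there are unique forms $\theta_i$, of degree $q+1-p_i$, such that
$$\iota_y\theta=\sum_i\iota_y\omega_i\wedge\theta_i\quad\mbox{for all}~y\in V.$$
(For $q=0$ this is the equality $M_0=M_0(\omega)$.) By uniqueness the $\theta_i$ are invariant. Euler's identity, applied on each finite-dimensional subspace, gives $(q+1)\theta=\sum_ip_i\,\omega_i\wedge\theta_i$. Surjectivity follows by induction on the degree.

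If $f$ is a non-zero homogeneous element of least degree in the kernel, then $\sum_i\iota_y\omega_i\wedge\frac{\partial f}{\partial z_i}(\omega)=0$ for all $y$. By uniqueness all $\partial f/\partial z_i$ lie in the kernel, so they vanish. This is a contradiction. \hfill$\Box$

\section{The classification and maximal open subalgebras of $\boldsymbol{L(\A)}$}
\begin{theorem}\label{general}
The maps $\A\mapsto L(\A)$ and $L\mapsto\Omega(V)^L$ are mutually inverse bijections between free differential algebras, up to isomorphism, and closed transitive regular subalgebras of $W(V)$ with thick $\g_1$, up to a change of variables.
\end{theorem}
{\bf Proof.} By Proposition \ref{darboux} and Corollary \ref{gomega}, the algebra $L(\A)$ is well defined up to a change of variables and has the listed properties. By Lemma \ref{evaluation} and Proposition \ref{fft}, $\Phi$ is an isomorphism from $\A$ onto $\Omega(V)^{L(\A)}$.

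Conversely, let $L$ have the listed properties. Proposition \ref{star} and Theorem \ref{linear} give an invariant nondegenerate system $\omega$ with $M_H=M_H(\omega)$. By Lemma \ref{evaluation} and Proposition \ref{fft}, the differential algebra $\A=\Omega(V)^L$ is free, and its inclusion in $\Omega(V)$ is nondegenerate. Clearly $L\subset L(\A)$. By Proposition \ref{star} and Lemma \ref{rankone}, $\g_j|_F=P_j(F)$ for all $F$ and $j\geq0$. So $L$ is dense in $L(\A)$ by Lemma \ref{dense}. Since $L$ is closed, $L=L(\A)$. \hfill$\Box$

\bigskip
\noindent
{\bf Proof of Theorem \ref{main}.} $(a)$ In view of Proposition \ref{darboux} and Theorem \ref{general}, only the criterion of irreducibility remains. By Corollary \ref{gomega}, $\g v=M_0(\omega)^\perp$ for every $v\neq0$, and this is a submodule of codimension $\dim Z_1$.

$(b)$ By transitivity, $L_2\neq0$ implies $\g_2\neq0$. So $\g_1$ is thick by Proposition \ref{thick}, and Theorem \ref{general} applies.

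$(c)$ Let $L=L(\A)$ with $Z_1=0$. We first observe that for every $N$ the space $(ad\,V)^N\g_{j+N}$ restricts onto $P_j(F)$. This follows from Lemma \ref{rankone}, since $\zeta^{j+1}w$ is proportional to the $N$-th derivative of $\zeta^{j+N+1}w$ along $u$.

Let $J$ be a non-zero closed ideal of $L$. Then $Gr\,J$ is a non-zero ideal of $Gr\,L$. By transitivity and irreducibility it contains $V$, hence it contains all the spaces $[V,\g_{j+1}]$. By the observation and Lemma \ref{dense}, $J=L$.

Now let $J$ be an open subalgebra which is not contained in $L_0$. Then $Gr\,J$ contains a vector $v\neq0$, and contains $\g_j$ for all large $j$. Since $M_0(\omega)=0$, the space $P_j(\C v)$ consists of all homogeneous maps $\C v\rightarrow V$ of degree $j+1$. So $Gr\,J$ contains $(ad\,v)^{j+1}\g_j=V$, and hence $(ad\,V)^N\g_{j+N}$ for every $j$ and large $N$. Thus $J$ is dense, and $J=L$ because an open subalgebra is closed. Therefore $L_0$ is the only maximal open subalgebra.

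It follows that a topological isomorphism $L(\A)\rightarrow L(\A')$ is an isomorphism of pairs. By the realization theorem it comes from a change of variables, so $\A\cong\A'$ by Theorem \ref{general}. The converse is Proposition \ref{darboux}$(a)$. \hfill$\Box$

\begin{corollary}
Let $\A_X$ denote the complex minimal model of a simply connected space $X$ with finite Betti numbers. The topologically simple Lie algebra $L(\A_X)$ determines the complex homotopy type of $X$, and the cohomology of its invariant forms is $H^*(X,\C)$.
\end{corollary}

Cartan's primitive algebras $CS_m$ and $CH_m$ are the normalizers of $S_m$ and $H_m$ in $W_m$. We conclude with their analogues.

\begin{proposition}\label{normalizer}
The quotient by $L(\A)$ of its normalizer in $W(V)$ is the Lie algebra of all derivations of $\A$ of degree $0$ which commute with $d$.
\end{proposition}
{\bf Proof.} The normalizer acts on $\Omega(V)^{L(\A)}\cong\A$ by such derivations, and the kernel of this action is $L(\A)$. Every such derivation occurs, by Proposition \ref{darboux}$(b)$ with $X=0$ and $j=0$. \hfill$\Box$

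\end{document}
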